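\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\bfa{{\mathbf a}}\def\bfb{{\mathbf b}}\def\bfc{{\mathbf c}}\def\bfh{{\mathbf h}}
\def\bfn{{\mathbf n}}\def\bfu{{\mathbf u}}\def\bfv{{\mathbf v}}\def\bfx{{\mathbf x}}
\def\bfy{{\mathbf y}}\def\bfalp{{\boldsymbol\alpha}}\def\bfbet{{\boldsymbol\beta}}
\def\calC{{\mathcal C}}\def\calX{{\mathcal X}}\def\calZ{{\mathcal Z}}
\def\dbC{{\mathbb C}}\def\dbQ{{\mathbb Q}}\def\dbR{{\mathbb R}}\def\dbT{{\mathbb T}}
\def\dbZ{{\mathbb Z}}\def\dbE{{\mathbb E}}
\def\grJ{{\mathfrak J}}\def\grS{{\mathfrak S}}\def\grM{{\mathfrak M}}\def\grm{{\mathfrak m}}
\def\eps{\varepsilon}\def\le{\leqslant}\def\ge{\geqslant}\def\d{{\,{\rm d}}}
\DeclareMathOperator{\mes}{mes}

\begin{document}
\title[Vinogradov systems with generic coefficients]{Subconvexity in Vinogradov systems\\ with generic coefficients}
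\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\ge 3$, and consider the Diophantine system
\[
c_1x_1^j+\ldots+c_sx_s^j=h_j\quad (1\le j\le k).
\]
The convexity barrier lies at $s=k(k+1)$, although a local-global principle is expected once $s>k(k+1)/2$. We show that when $s\ge \frac12k(k+1)+2k+5$, almost all of the homogeneous systems satisfy the Hasse principle. We also establish, for every $\bfh$, the Hardy-Littlewood asymptotic formula on average over the coefficients. When these are at least as large as the square of the variables, the number of variables required is within five of the best possible. The main tool is a sharp large deviation inequality for the number of values of a random polynomial that fall in prescribed sets.
\end{abstract}
\maketitle

\section{Introduction}
An application of the circle method usually stops when the expected number of solutions falls to the square-root of the number of choices for the variables. For the systems attached to Vinogradov's mean value theorem this convexity barrier has been reached, and one would like to know how far beyond it one can go. Let $k\ge 3$, and put
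\[
K=k(k+1)/2.
\]
When $\bfc\in\dbZ^s$ and $\bfh\in\dbZ^k$, let $R_\bfc(X;\bfh)$ count the integral solutions of
\begin{equation}\label{1.1}
c_1x_1^j+\ldots+c_sx_s^j=h_j\quad (1\le j\le k),
\end{equation}
with $|x_i|\le X$. The product of local densities has order $X^{s-K}$. Thus the natural range for a local-global principle is $s>K$, whilst the convexity barrier lies at $s=2K$.

The main conjecture in Vinogradov's mean value theorem, proved by Bourgain, Demeter and Guth \cite{BDG} and by Wooley \cite{Woo16,Woo19}, yields an asymptotic formula for $s>2K$. Wooley has reached $s=2K$ in the Hilbert-Kamke problem \cite{WooHK} and in the inhomogeneous cubic Vinogradov system \cite{WooCub}. In \cite{WooInh} he treats $s=2K$ in every degree, with half of the coefficients equal to $1$ and half to $-1$ and with $(h_1,\ldots,h_{k-1})\ne\mathbf 0$, subject to an extension of the main conjecture (see also \cite{OY}). For $s<2K$, that paper and the work of Brandes and Hughes \cite{BH} supply subconvex upper bounds. Bessel's inequality gives an asymptotic formula for almost all $\bfh$ with only a little more than $K$ variables, but this says nothing about any given $\bfh$. In particular, it says nothing about rational points on the projective variety defined by $\bfh=\mathbf 0$.

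Our goal is to cover all but $O(k)$ of the range $K<s<2K$, for a prescribed $\bfh$ and almost all coefficients. Write $\calC(A)$ for the set of $\bfc\in\dbZ^s$ with $1\le|c_i|\le A$ $(1\le i\le s)$. We say that $\bfc$ is \emph{locally soluble} when the system (\ref{1.1}) with $\bfh=\mathbf 0$ has a non-zero solution over $\dbR$ and over every field $\dbQ_p$. If this system has a non-zero integral solution, we write $H(\bfc)$ for the least value of $\max|x_i|$ among such solutions.

\begin{theorem}\label{t1}
Suppose that $k\ge3$ and $s\ge K+2k+5$. Then, as $A\to\infty$, the system (\ref{1.1}) with $\bfh=\mathbf 0$ has a non-zero integral solution for all but $o(A^s)$ of the locally soluble $\bfc\in\calC(A)$. With $o(A^s)$ further exceptions, one has
\[
A^{k/(s-K)-\eps}\le H(\bfc)\le A^{k/(s-K-5)}.
\]
Moreover, a positive proportion of the vectors $\bfc\in\calC(A)$ are locally soluble.
\end{theorem}

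The number of variables here is below the convexity barrier as soon as $k\ge6$, and is asymptotically one half of it. Conclusions of this type, in the spirit of a conjecture of Poonen and Voloch \cite{PV}, were obtained by Br\"udern and Dietmann \cite{BD} for one diagonal equation of degree $k$ in at least $3k+2$ variables, and by Browning, Le Boudec and Sawin \cite{BLS} for Fano hypersurfaces. As in those papers, we estimate a variance over the coefficients. The new difficulty is that $s$ coefficients must serve for all $k$ equations.

In order to state the underlying asymptotic formula, we put
\[
I(\bfbet)=\int_{-1}^1e(\beta_1t+\ldots+\beta_kt^k)\d t\quad\text{and}\quad
S(q,\bfa)=\sum_{r=1}^qe\bigl((a_1r+\ldots+a_kr^k)/q\bigr),
\]
where $e(z)=e^{2\pi iz}$. The singular integral and singular series are
\[
\grJ_\bfu(\bfn)=\int_{\dbR^k}\prod_{i=1}^sI(u_i\bfbet)\,e(-\bfbet\cdot\bfn)\d\bfbet
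\]
and
\[
\grS_\bfc(\bfh)=\sum_{q=1}^\infty\sum_{\substack{1\le\bfa\le q\\(q,\bfa)=1}}q^{-s}\prod_{i=1}^sS(q,c_i\bfa)\,e(-\bfa\cdot\bfh/q).
\]
Finally, define
\begin{equation}\label{1.2}
s_0(\theta)=\begin{cases}4(K+k\theta)/(2+\theta),&\text{when $0<\theta\le2$},\\ K+k\theta,&\text{when $\theta\ge2$}.\end{cases}
\end{equation}

\begin{theorem}\label{t2}
Suppose that $k\ge3$, $\theta>0$ and $s\ge s_0(\theta)+5$. Put $A=X^\theta$ and $n_j=h_j/(AX^j)$ $(1\le j\le k)$. Then there is a number $\delta=\delta(k,s,\theta)>0$ such that, uniformly in $\bfh\in\dbZ^k$, one has
\[
A^{-s}\sum_{\bfc\in\calC(A)}\bigl|R_\bfc(X;\bfh)-\grS_\bfc(\bfh)\grJ_{\bfc/A}(\bfn)A^{-k}X^{s-K}\bigr|\ll A^{-k}X^{s-K-\delta}.
\]
\end{theorem}

When $\theta\ge2$, the main term has order $X^{s-s_0(\theta)}$, so that no such formula can hold for $s<s_0(\theta)$. When $\theta\le2$, the number $s_0(\theta)$ is the convexity barrier for the variance, and
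\[
s_0(\theta)=k(k+1)-\frac{\theta}{2+\theta}\,k(k-3).
\]
Hence, for large $k$, an average over coefficients bounded by any fixed power of $X$ saves a positive proportion of the variables. We stress that both theorems concern averages. They give no asymptotic formula for an individual system, such as the one with coefficients $\pm1$, and we do not prove the extended main conjecture of \cite{WooInh}.

Our proofs rest on an inequality of independent interest. Write $\dbT=\dbR/\dbZ$. We identify the polynomial $P(x)=\alpha_0+\alpha_1x+\ldots+\alpha_kx^k$ with a point of $\dbT^{k+1}$, and use $\mes$ for Haar probability measure.

\begin{theorem}\label{t3}
Let $C>0$ be fixed. For each integer $x$ with $|x|\le X$, let $\phi_x:\dbT\to[0,1]$ be a function of total variation at most $X^C$, and put $\lambda=\sum_x\int_\dbT\phi_x(t)\d t$. Then, whenever $\nu\ge X^{-C}$, one has
\[
\mes\Bigl\{P:\Bigl|\sum_{|x|\le X}\phi_x(P(x))-\lambda\Bigr|\ge\nu\Bigr\}\ll X^\eps\bigl(\lambda^K\nu^{-2K}+\lambda\nu^{-K-1}\bigr).
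\]
\end{theorem}

Any $k+1$ of the values $P(x)$ are independent, and no $k+2$ of them are, yet the tails here are those of a sum of independent terms with $K+1$ moments. The exponent is sharp. Indeed, if $\phi_x$ is the characteristic function of $[-\frac18,\frac18]$ for $1\le x\le m$, and is zero otherwise, then $\lambda=m/4$ and the sum equals $m$ on a set of measure $\gg m^{-K}$. The closest arithmetic result is a recent mean value estimate of Wooley \cite[Lemma 2.1]{Woo26b} (see also \cite{Woo26a}), in which each $\phi_x$ is a Fej\'er kernel of order $X$. It is essential for us that the $\phi_x$ be arbitrary, since we shall build them from the values of a second polynomial. The proof of Theorem \ref{t3} is an arithmetic version of ideas from harmonic analysis. We use refined decoupling \cite{GIOW} and the high-low method \cite{GSW}. The latter is combined with decoupling for cones over the moment curve by Gan, Guo and Wang \cite{GGW}, and the $p$-adic averages on the circle that we employ appear also in \cite{DFGGL}.

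We prove Theorem \ref{t3} in \S2. In \S3 we apply it twice, to bound the chance that two polynomials take many nearly equal values, and we sharpen this bound by means of shifts modulo an auxiliary prime. The outcome is converted into a mean value estimate in \S4. The minor and major arcs are treated in \S\S5 and 6, which together prove Theorem \ref{t2}. Theorem \ref{t1} is deduced in \S7.

Throughout, $X$ is large, and statements involving $\eps$ are asserted for every $\eps>0$. Implicit constants may depend on $\eps$, $k$, $s$, $\theta$ and $C$. We write $\|t\|$ for the distance from $t$ to the nearest integer, $|\calZ|$ for the cardinality of a finite set $\calZ$, and
\[
f(\bfalp;X)=\sum_{|x|\le X}e(\alpha_1x+\ldots+\alpha_kx^k).
\]
Finally, $\calX$ denotes the set of integers $x$ with $|x|\le2X$, and $Y=|\calX|$.

\section{Large deviations along polynomial sequences}
We start from the congruence form of Vinogradov's mean value theorem. Fix a prime $p>k$. When $b$ is a natural number and $\mathfrak a=(\mathfrak a_x)$ is a finitely supported complex sequence, put $B=kb$ and
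\[
U(\mathfrak a)=\Bigl(\sum_x|\mathfrak a_x|^2\Bigr)^{1-K}p^{-kB}\sum_{\bfv\bmod p^B}\Bigl|\sum_x\mathfrak a_xe\bigl((v_1x+\ldots+v_kx^k)/p^B\bigr)\Bigr|^{2K}.
\]
Here and below, such an expression is taken to be zero when the sequence vanishes. Let $\mathfrak a^\xi$ be the restriction of $\mathfrak a$ to the class of $\xi$ modulo $p^b$.

\begin{lemma}\label{l21}
Let $\eta>0$. Then, whenever $b$ is sufficiently large in terms of $k$, $p$ and $\eta$, every sequence $\mathfrak a$ satisfies
\[
U(\mathfrak a)\le p^{b\eta}\sum_{\xi\bmod p^b}U(\mathfrak a^\xi).
\]
\end{lemma}

\begin{proof}
This is \cite[Theorem 3.1 and Corollary 3.2]{Woo19} for the polynomials $t,t^2,\ldots,t^k$, with the normalisations written out.
\end{proof}

We take $\eta$ small in terms of $\eps$, and then fix $b$. Thus $p^B$ is a constant.

\begin{lemma}\label{l22}
Let $u$ be an integer with $p\nmid u$. For $|x|\le X$, let $\psi_x$ be a bounded measurable function on $\dbT$ satisfying $\psi_x(t+p^{-B})=e(u/p^B)\psi_x(t)$. Then
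\[
\int_{\dbT^{k+1}}\Bigl|\sum_x\psi_x(P(x))\Bigr|^{2K}\Bigl(\sum_x|\psi_x(P(x))|^2\Bigr)^{1-K}\d P\ll X^\eta\sum_x\int_\dbT|\psi_x(t)|^2\d t.
\]
\end{lemma}

\begin{proof}
Denote the left hand side by $\mathcal D((\psi_x)_x)$. Add to $P$ the polynomial $Q(x)=(v_1x+\ldots+v_kx^k)/p^B$, and average over $\bfv$. We have
\[
\psi_x(P(x)+Q(x))=\psi_x(P(x))e(uQ(x)),
\]
and $u\bfv$ runs over all residues modulo $p^B$. Hence $\mathcal D((\psi_x)_x)$ is the integral over $P$ of $U(\mathfrak a)$, with $\mathfrak a_x=\psi_x(P(x))$. The same is true when $x$ is restricted to a class $\xi$ modulo $p^b$. Moreover, the substitution $P(x)\mapsto P(\xi+p^bx)$ is a surjective endomorphism of $\dbT^{k+1}$, and so preserves measure. Lemma \ref{l21} therefore gives
\[
\mathcal D((\psi_x)_x)\le p^{b\eta}\sum_{\xi\bmod p^b}\mathcal D\bigl((\psi_{\xi+p^by})_y\bigr).
\]
We apply this bound $J$ times, where $J$ is least with $p^{bJ}>2X$. Each family that remains has at most one member $\psi_x$, and for such a family $\mathcal D=\int|\psi_x|^2$. Since $p^{bJ\eta}\ll X^\eta$, the lemma follows.
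\end{proof}

\begin{proof}[The proof of Theorem \ref{t3}]
For $i\ge0$, put
\[
\phi_{x,i}(t)=p^{-i}\sum_{v\bmod p^i}\phi_x(t+v/p^i)\quad\text{and}\quad N_i(P)=\sum_x\phi_{x,i}(P(x)).
\]
The Riemann sum $\phi_{x,i}(t)$ differs from $\int\phi_x$ by at most $X^Cp^{-i}$. We may thus choose a natural number $L\ll\log X$ so that $|N_i-\lambda|<\nu/2$ for all $P$ and all $i\ge L$.

Suppose that $|N_0(P)-\lambda|\ge\nu$, and let $i\le L$ be the largest index for which $|N_i(P)-\lambda|\ge\nu(1-i/(2L))$. Then $i<L$, and
\begin{equation}\label{2.1}
|N_i(P)-N_{i+1}(P)|\ge\nu/(2L),\qquad N_{i+B}(P)\le\lambda+\nu.
\end{equation}
We bound the measure of the set on which (\ref{2.1}) holds for a given $i$. Write $\phi_{x,i}(t)=\Phi_x(p^it)$, and for $u$ modulo $p^B$ define
\[
\psi_{x,u}(t)=p^{-B}\sum_{v\bmod p^B}\Phi_x(t+v/p^B)e(-uv/p^B).
\]
The sum of these functions over all $u$ is $\Phi_x(t)$, and their sum over the multiples $u$ of $p$ is $p^{-1}\sum_{v\bmod p}\Phi_x(t+v/p)$. Hence
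\[
\phi_{x,i}(t)-\phi_{x,i+1}(t)=\sum_{p\nmid u}\psi_{x,u}(p^it).
\]
Also, since $0\le\phi_x\le1$, we have
\begin{equation}\label{2.2}
|\psi_{x,u}(p^it)|^2\le|\psi_{x,u}(p^it)|\le\phi_{x,i+B}(t).
\end{equation}
It follows from (\ref{2.1}) that, for some $u$ with $p\nmid u$,
\[
\Bigl|\sum_x\psi_{x,u}(p^iP(x))\Bigr|\ge\frac{\nu}{2Lp^B}\quad\text{and}\quad\sum_x|\psi_{x,u}(p^iP(x))|^2\le\lambda+\nu.
\]
The functions $\psi_{x,u}$ satisfy the hypothesis of Lemma \ref{l22}, and $\sum_x\int|\psi_{x,u}|^2\le\lambda$ by (\ref{2.2}). As $P\mapsto p^iP$ preserves measure, the set in question has measure
\[
\ll X^\eta L^{2K}\lambda(\lambda+\nu)^{K-1}\nu^{-2K}.
\]
The theorem follows on summing over $i$.
\end{proof}

We shall also need a version for functions that may be large.

\begin{lemma}\label{l23}
Let $\phi:\dbT\to\dbR$ have mean zero and total variation at most $X^C$, and suppose that $\nu\ge X^{-C}$. Then the set of $P$ with $|\sum_{x\in\calX}\phi(P(x))|\ge\nu$ has measure
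\[
\ll X^\eps\nu^{-2K}\Bigl(X\int_\dbT\phi^2\d t\Bigr)^K+X^{1+\eps}\nu^{-K-1}\int_{|\phi|>\nu/(4Y)}|\phi|^{K+1}\d t.
\]
\end{lemma}

\begin{proof}
Put $\ell_0=\nu/(4Y)$ and $\chi(z)=\min\{1,\max\{0,z-1\}\}$. Since $|\phi|\le X^C$, we have
\[
\phi=\phi^\flat+\sum_\ell\ell\bigl(\chi(\phi/\ell)-\chi(-\phi/\ell)\bigr),
\]
where $|\phi^\flat|\le\ell_0$ and $\ell$ runs over the $O(\log X)$ numbers $2^j\ell_0\le X^C$ with $j\ge0$. Subtract from each function its mean. The term arising from $\phi^\flat$ contributes at most $\nu/2$ to the sum over $x$. Hence, for some $\ell$ and some choice of sign, the sum of $\chi(\pm\phi(P(x))/\ell)$ differs from its mean by $\gg\nu/(\ell\log X)$. This mean is at most $Y\rho$, where $\rho=\mes\{t:|\phi(t)|>\ell\}$. By Theorem \ref{t3}, applied with $2X$ in place of $X$ and a larger value of $C$, this happens on a set of measure
\[
\ll X^\eps\bigl((X\rho\ell^2)^K\nu^{-2K}+X\rho\ell^{K+1}\nu^{-K-1}\bigr).
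\]
This is acceptable for each $\ell$, and the proof is complete.
\end{proof}

\section{Coincidences between two polynomials}
In this section and the next, measures and integrals involving the pair $(P_1,P_2)$ are taken over $\dbT^{k+1}\times\dbT^{k+1}$. We first show that the bound of Theorem \ref{t3} persists for sums over two variables.

\begin{lemma}\label{l31}
Let $\kappa:\dbT\to[-1,1]$ have mean zero and total variation at most $X^C$. Suppose that $\int\kappa^2\le\Delta$, and put $\lambda=X^2\Delta$. Then, whenever $\nu\ge X^{-C}$, one has
\[
\mes\Bigl\{(P_1,P_2):\Bigl|\sum_{x,y\in\calX}\kappa(P_1(x)-P_2(y))\Bigr|\ge\nu\Bigr\}\ll X^\eps\bigl(\lambda^K\nu^{-2K}+\lambda\nu^{-K-1}\bigr).
\]
\end{lemma}

\begin{proof}
Write $T(P)=\sum_{x\in\calX}\kappa(P(x))$. For each $P_1$ we apply Lemma \ref{l23} to the function $\phi(t)=T(P_1-t)$ and the polynomial $P_2$, and we then integrate over $P_1$. If $\bfalp$ lists the non-constant coefficients of $P_1$, then
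\[
\int_\dbT\phi^2\d t=\sum_{c\ne0}|\widehat\kappa(c)|^2|f(c\bfalp;2X)|^2.
\]
By Minkowski's inequality and Vinogradov's mean value theorem, the $K$-th power of this sum has mean $O(\Delta^KX^{K+\eps})$. Thus the first term in Lemma \ref{l23} contributes $O(X^\eps\lambda^K\nu^{-2K})$.

For the second term, put $\ell_0=\nu/(4Y)$. Another application of Lemma \ref{l23} shows that for $\ell\ge\ell_0$ one has
\[
\mes\{P:|T(P)|\ge\ell\}\ll X^\eps\bigl((X\Delta)^K\ell^{-2K}+X\Delta\,\ell^{-K-1}\bigr).
\]
Since $|T|\le Y$, a dyadic dissection gives
\[
\int_{|T|>\ell_0}|T(P)|^{K+1}\d P\ll X^\eps\bigl((X\Delta)^K(X/\nu)^{K-1}+X\Delta\bigr).
\]
The left hand side is the mean over $P_1$ of the last integral in Lemma \ref{l23}. On multiplying by $X^{1+\eps}\nu^{-K-1}$, we obtain the stated bound.
\end{proof}

Given $\Delta>0$ and $(P_1,P_2)$, we call $(x,y)\in\calX^2$ a \emph{hit} when $\|P_1(x)-P_2(y)\|\le\Delta$. For $\calZ\subseteq\calX^2$, let $N_\Delta(\calZ)$ be the number of hits in $\calZ$, and put $N_\Delta=N_\Delta(\calX^2)$. We call a non-empty set $\calZ$ \emph{admissible} if it is $\calX^2$, or the intersection of $\calX^2$ with an irreducible complex plane curve of degree at most $k$. In the latter case $|\calZ|\le kY$. For admissible $\calZ$ one has
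\begin{equation}\label{3.1}
\mes\{N_\Delta(\calZ)\ge\nu\}\ll X^\eps\Delta|\calZ|\nu^{-K-1}\qquad\bigl(\nu\ge\max\{1,4\Delta|\calZ|\}\bigr).
\end{equation}
To see this we may suppose that $\Delta\le1/4$, as otherwise the set is empty. The mean of $N_\Delta(\calZ)$ is then $2\Delta|\calZ|\le\nu/2$. When $\calZ=\calX^2$, we apply Lemma \ref{l31} to the characteristic function of $[-\Delta,\Delta]$ less its mean. In the case of a curve we may suppose, after interchanging $x$ and $y$ if necessary, that each $y$ occurs in at most $k$ points of $\calZ$. We then fix $P_1$, and apply Theorem \ref{t3} to the functions
\[
\phi_y(t)=k^{-1}\bigl|\{x:\text{$(x,y)\in\calZ$ and $\|P_1(x)-t\|\le\Delta$}\}\bigr|.
\]

The dependence on $\Delta$ in (\ref{3.1}) can be improved when the hits impose many independent conditions. Put
\[
\bfv(x,y)=(1,x,\ldots,x^k,y,\ldots,y^k).
\]
We say that $(P_1,P_2)$ is \emph{$(\calZ,d,\nu)$-rich} if there is a set of at least $\nu$ hits in $\calZ$ such that no subspace of $\dbC^{2k+1}$ of dimension less than $d$ contains more than half of the associated vectors $\bfv(x,y)$. The next argument plays the role of Linnik's lemma.

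\begin{lemma}\label{l32}
Let $\calZ$ be admissible, and suppose that $1\le d\le2k+1$ and $\nu\ge\max\{1,4\Delta|\calZ|\}$. Then the set of $(\calZ,d,\nu)$-rich pairs has measure
\[
\ll X^\eps\nu^{-K}\bigl(\Delta|\calZ|/\nu\bigr)^d.
\]
\end{lemma}

\begin{proof}
We may suppose that $\nu\le|\calZ|$. Put $Z=\nu/(4\Delta|\calZ|)$, and fix a small $\eta>0$. When $Z\le X^\eta$, the estimate follows from (\ref{3.1}) with the loss of a factor $X^{d\eta}$. Suppose then that $Z>X^\eta$, and let $q$ run over the primes in $(Z/2,Z]$. Let $T_q$ be the number of ordered $d$-tuples of hits in $\calZ$ whose vectors are linearly independent modulo $q$.

For a rich pair, we may choose hits one at a time to obtain at least $(\nu/2)^d$ tuples with vectors independent over $\dbQ$. Each has a non-zero minor of size $X^{O(1)}$, and this is divisible by only $O_\eta(1)$ of our primes. Hence the mean of $T_q$ over $q$ is $\gg\nu^d$.

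Next, let $N_q'$ count the points of $\calZ$ with $\|q(P_1(x)-P_2(y))\|\le q\Delta$. Then $N_q'\ge N_\Delta(\calZ)$, and $N_q'$ has the same distribution as $N_{q\Delta}(\calZ)$. For $\bfb\in(\dbZ/q\dbZ)^{2k+1}$, translate $(P_1,P_2)$ so that $P_1(x)-P_2(y)$ increases by $\bfb\cdot\bfv(x,y)/q$. This leaves $N_q'$ unchanged. Only the points counted by $N_q'$ can become hits, and since $q\Delta\le1/4$, each does so for exactly one value of $\bfb\cdot\bfv(x,y)$ modulo $q$. The mean of $T_q$ over $\bfb$ is therefore at most $(N_q'/q)^d$. Consequently,
\[
\int_{N_q'\ge\nu}T_q\le q^{-d}\int_{N_q'\ge\nu}(N_q')^d\ll X^\eps Z^{-d}\nu^{d-K}.
\]
In the last step we applied (\ref{3.1}) with $q\Delta$ in place of $\Delta$ and summed over dyadic ranges, using the inequalities $4q\Delta|\calZ|\le\nu$ and $d\le2k+1\le K+1$. The lemma follows on averaging over $q$ and dividing by $\nu^d$.
\end{proof}

The choice $d=2k+1$ fails when most hits lie on a curve $a(x)=b(y)$. Let $\mathcal V$ be the space of complex polynomials $a(x)-b(y)$ with $\deg a\le k$ and $\deg b\le k$. Its members are just the linear forms in $\bfv(x,y)$. The \emph{defect} of an irreducible curve $\Gamma$ is the dimension of the space of members of $\mathcal V$ vanishing on $\Gamma$. We show that curves of large defect are rare.

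\begin{lemma}\label{l33}
Consider the irreducible complex plane curves of degree at most $k$ that contain more than $k^2$ points of $\calX^2$. Each has defect at most $k$, and for $1\le r\le k$ the number of them having defect $r$ is $O(X^{4k/r})$.
\end{lemma}

\begin{proof}
There are $2Y$ such lines parallel to an axis, and they have defect $k$. On any other curve $\Gamma$, both $x$ and $y$ are non-constant. Suppose that $\Gamma$ has defect $r\ge1$. Then the subfield $\mathbb L=\dbC(x)\cap\dbC(y)$ of its function field contains a non-constant element $g$ that is a polynomial in $x$ and also a polynomial in $y$.

By L\"uroth's theorem we have $\mathbb L=\dbC(u)$, where $u=u(x)$ is a rational function that we may assume to have a pole at infinity. Write $g=\rho(u)$. Then $\rho(\infty)=\infty$, so that a finite pole of $u$ would be a pole of $g$. Hence $u$ is a polynomial. By considering poles again, one sees that every polynomial in $x$ lying in $\mathbb L$ is a polynomial in $u$. Likewise $\mathbb L=\dbC(w)$ for a polynomial $w=w(y)$. Since $g$ is a polynomial in each of $u$ and $w$, the M\"obius transformation relating them fixes infinity, and we may normalise so that $u(x)=w(y)$ on $\Gamma$.

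Put $m=\max\{\deg u,\deg w\}$. The members of $\mathcal V$ vanishing on $\Gamma$ are now seen to be the polynomials $\rho(u(x))-\rho(w(y))$, where $\rho$ is a polynomial of degree at most $k/m$. Thus $r=\lfloor k/m\rfloor$, and those of degree at most $m$ are the multiples of $u(x)-w(y)$. By B\'ezout's theorem, a member of $\mathcal V$ vanishing on $\Gamma\cap\calX^2$ vanishes on $\Gamma$. The members of $\mathcal V$ of degree at most $m$ form a space of dimension $2m+1$, so some $2m$ points of $\Gamma\cap\calX^2$ determine $u(x)-w(y)$ up to a scalar. This leaves at most $kY^{4m}$ choices for the component $\Gamma$, and $m\le k/r$.
\end{proof}

We collect these estimates in terms of the quantity
\begin{equation}\label{3.2}
M_t(\Delta)=X^{2t-2K}\Delta^{2k+1}+X^{t-K+2k}\Delta^{2k-1}+X^{t-K+4}\Delta^{k+1}.
\end{equation}

\begin{lemma}\label{l34}
Fix $t\ge K+2k+1$, and let $C_0$ be sufficiently large in terms of $k$. Then, whenever $\nu\ge C_0(1+X^2\Delta)$, one has
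\[
\nu^t\mes\{N_\Delta\ge\nu\}\ll X^\eps M_t(\Delta).
\]
\end{lemma}

\begin{proof}
We may suppose that $\nu\le Y^2$, whence $\Delta<1$. By Lemma \ref{l32}, the pairs that are $(\calX^2,2k+1,\nu)$-rich contribute
\[
\ll X^\eps\nu^{t-K}(X^2\Delta/\nu)^{2k+1}\ll X^{2t-2K+\eps}\Delta^{2k+1}.
\]
For any other pair with $N_\Delta\ge\nu$, some non-zero member of $\mathcal V$ vanishes at more than half of the hits. One of its irreducible components $\Gamma$ then contains at least $\nu'=\nu/(2k)$ hits. In particular, we have $\nu\ll X$. Let $r\ge1$ be the defect of $\Gamma$, so that the vectors $\bfv(x,y)$ with $(x,y)\in\Gamma$ span a space of dimension $d=2k+1-r$. Any subspace of smaller dimension lies in a hyperplane not containing this span. By B\'ezout's theorem it contains at most $k^2\le\nu'/2$ of these vectors. The pair is therefore both $(\calX^2,d,\nu')$-rich and $(\Gamma\cap\calX^2,d,\nu')$-rich.

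When $r=1$ we use the first of these properties, and Lemma \ref{l32} gives a contribution
\[
\ll X^\eps\nu^{t-K}(X^2\Delta/\nu)^{2k}\ll X^{t-K+2k+\eps}\Delta^{2k}.
\]
When $2\le r\le k$ we use the second, and sum over $\Gamma$ by means of Lemma \ref{l33}. The contribution is
\[
\ll X^{4k/r+\eps}\nu^{t-K}(X\Delta/\nu)^d\ll X^{t-K+4k/r+\eps}\Delta^{2k+1-r}.
\]
The logarithm of the last expression is convex in $r$, and its values at $r=2$ and $r=k$ give the last two terms of (\ref{3.2}). This completes the proof of the lemma.
\end{proof}

\section{An auxiliary mean value}
In \S\S4--6 we work under the hypotheses of Theorem \ref{t2}. Let $n$ be the least even integer with $n\ge s_0(\theta)+3$, so that $n<s$. Since $K\ge2k$, it follows from (\ref{1.2}) that
\begin{equation}\label{4.1}
n\ge K+k\max\{2,\theta\}+3\quad\text{and}\quad(2-\theta)n/2\le2n-2K-2k\theta.
\end{equation}
Put $D=\lceil2A\rceil$, and define the real-valued function
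\[
W(\bfalp,\bfbet)=\sum_{0<|c|<D}(1-|c|/D)f(c\bfalp;X)f(-c\bfbet;X).
\]
Our aim in this section is a sharp bound for the $n$-th moment of $W$.

We first treat a translation-invariant relative of $W$. Put $E=2nD$, let $F(t)=\sum_{|c|<E}(1-|c|/E)e(ct)$ be the Fej\'er kernel, and write
\[
G=G(P_1,P_2)=E^{-1}\sum_{x,y\in\calX}\bigl(F(P_1(x)-P_2(y))-1\bigr)\quad\text{and}\quad\lambda=X^2/A.
\]

\begin{lemma}\label{l41}
For fixed $t\ge K+2k+1$, one has
\[
\int|G|^t\ll X^\eps\bigl(\lambda+\lambda^{t/2}+M_t(1/A)\bigr).
\]
\end{lemma}

\begin{proof}
The function $\kappa=(F-1)/E$ satisfies the hypotheses of Lemma \ref{l31} with $\Delta=1/A$. Take $C$ and $C_1$ sufficiently large. The set where $|G|\le X^{-C}$ contributes $O(\lambda)$. Since $G\ll X^2$, it suffices to bound $\nu^t\mes\{|G|\ge\nu\}$ for each $\nu\ge X^{-C}$.

When $\nu\le C_1(1+\lambda)$, Lemma \ref{l31} gives the bound
\[
\ll X^\eps\bigl(\nu^t\min\{1,\lambda^K\nu^{-2K}\}+\lambda\nu^{t-K-1}\bigr)\ll X^\eps\bigl(\lambda+\lambda^{t/2}+\lambda^{t-K}\bigr).
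\]
This is acceptable, because $\lambda^{t-K}\le X^{2t-2K}A^{-2k-1}$.

Suppose next that $\nu>C_1(1+\lambda)$. From the bounds $0\le F(z)\le E$ and $F(z)\le(4E\|z\|^2)^{-1}$, we find that
\[
-Y^2/E\le G\le\sum_{j\ge0}4^{-j}N_{2^j/E}.
\]
Hence $|G|\ge\nu$ implies that $N_{2^j/E}\ge2^{j-1}\nu$ for some $j$. By Lemma \ref{l34},
\[
\nu^t\mes\{|G|\ge\nu\}\ll X^\eps\sum_{j\ge0}2^{-jt}M_t(2^j/E)\ll X^\eps M_t(1/A),
\]
and the proof is complete.
\end{proof}

We pass from $G$ to $W$ by a shift of the variables, a device used in \cite{WooInh} and \cite{Woo26b}.

\begin{lemma}\label{l42}
One has
\[
\int_{\dbT^k}\int_{\dbT^k}W(\bfalp,\bfbet)^n\d\bfalp\d\bfbet\ll A^{n-2k}X^{2n-2K+\eps}.
\]
\end{lemma}

\begin{proof}
By orthogonality, the integral is at most the number of solutions of
\[
\sum_{i=1}^nc_ix_i^j=\sum_{i=1}^nc_iy_i^j=0\quad(1\le j\le k),
\]
with $0<|c_i|<D$ and $|x_i|,|y_i|\le X$. Given such a solution, put $c_0=-(c_1+\ldots+c_n)$ and $x_0=y_0=0$. For any integers $u$ and $v$ with $|u|,|v|\le X$, the binomial theorem shows that
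\[
\sum_{i=0}^nc_i(x_i+u)^j=\sum_{i=0}^nc_i(y_i+v)^j=0\quad(0\le j\le k).
\]
The shifted variables lie in $\calX$, and they determine $u$, $v$, $\bfx$ and $\bfy$. Also $|c_i|\le E/2$ for each $i$, and only $c_0$ can vanish. The integral of $(EG)^n(EG+Y^2)$ counts solutions of this second system with non-negative weights, and those just constructed have weight at least $2^{-n-1}$. Thus
\[
A^{-n}\iint W^n\ll\lambda^{-1}\int|G|^{n+1}+\int|G|^n.
\]

Put $\Xi=X^{2n-2K}A^{-2k}$. In view of Lemma \ref{l41}, it remains to show that
\[
1+\lambda^{n/2}+\lambda^{-1}M_{n+1}(1/A)+M_n(1/A)\ll\Xi.
\]
For the first two terms this is immediate from (\ref{4.1}). From (\ref{3.2}), meanwhile,
\begin{align*}
\lambda^{-1}M_{n+1}(1/A)&=\Xi\bigl(1+X^{K-n+2k+2\theta-1}+X^{K-n+k\theta+3}\bigr),\\
M_n(1/A)&=\Xi\bigl(A^{-1}+X^{K-n+2k+\theta}+X^{K-n+(k-1)\theta+4}\bigr).
\end{align*}
The first inequality in (\ref{4.1}) shows that none of the four exponents of $X$ is positive, and the lemma follows.
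\end{proof}

\section{The asymptotic formula, I: minor arcs}
Put $Q=X^{1/(8k)}$. We take the major arcs $\grM\subseteq\dbT^k$ to be the union of the disjoint boxes
\[
\{\bfalp:\|\alpha_j-a_j/q\|\le QA^{-1}X^{-j}\ (1\le j\le k)\},
\]
with $1\le\bfa\le q\le Q$ and $(q,\bfa)=1$, and we put $\grm=\dbT^k\setminus\grM$. For measurable $\mathfrak B\subseteq\dbT^k$, write
\[
R_\bfc(\mathfrak B)=\int_{\mathfrak B}\prod_{i=1}^sf(c_i\bfalp;X)\,e(-\bfalp\cdot\bfh)\d\bfalp.
\]
Then $R_\bfc(X;\bfh)=R_\bfc(\grM)+R_\bfc(\grm)$.

\begin{lemma}\label{l51}
There is a number $\eta=\eta(k,\theta)>0$ such that, for $\bfalp\in\grm$, one has
\[
\sum_{1\le c\le D}|f(c\bfalp;X)|\le AX^{1-\eta}.
\]
\end{lemma}

\begin{proof}
Let $\eta$ be small, and suppose that the inequality fails. Then $|f(c\bfalp;X)|\gg X^{1-\eta}$ for $\gg DX^{-\eta}$ values of $c$. By the simultaneous form of Weyl's inequality \cite[Theorem 5.1]{Bak}, for each of them there is a natural number $q\ll X^{(k+1)\eta}$ with
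\[
\|qc\alpha_j\|\ll X^{(k+1)\eta-j}\quad(1\le j\le k).
\]
A single value of $q$ serves for $\gg DX^{-(k+2)\eta}$ values of $c$.

We now use a lemma of Vinogradov (see \cite[Lemma 3.2]{GT}). If $0<\rho<1/2$ and $\sigma\le\rho/4$, and if $\|c\xi\|\le\sigma$ for at least $\rho D$ integers $c\in[1,D]$, then $\|r\xi\|\ll\sigma\rho^{-O(1)}/D$ for some natural number $r\ll\rho^{-O(1)}$. On applying this with $\xi=q\alpha_j$, we obtain integers $r_1,\ldots,r_k$ for which $q'=qr_1\cdots r_k$ satisfies
\[
q'\ll X^{O(\eta)}\quad\text{and}\quad\|q'\alpha_j\|\ll A^{-1}X^{O(\eta)-j}\quad(1\le j\le k).
\]
When $\eta$ is small enough, it follows that $\bfalp\in\grM$.
\end{proof}

The weights in the definition of $W$ are at least $1/2$ when $|c|\le A$. On inserting them and expanding the square, we obtain
\[
\sum_{\bfc\in\calC(A)}|R_\bfc(\grm)|^2\ll\int_\grm\int_\grm|W(\bfalp,\bfbet)|^s\d\bfalp\d\bfbet.
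\]
Lemma \ref{l51} shows that $W\ll AX^{2-\eta}$ in this integral. Since $n$ is even and $s>n$, Lemma \ref{l42} bounds the right hand side by $O(A^{s-2k}X^{2s-2K-\eta/2})$. Cauchy's inequality now gives
\begin{equation}\label{5.1}
A^{-s}\sum_{\bfc\in\calC(A)}|R_\bfc(\grm)|\ll A^{-k}X^{s-K-\eta/4}.
\end{equation}

\section{The asymptotic formula, II: major arcs}
Suppose that $\alpha_j=a_j/q+\beta_jA^{-1}X^{-j}$, with $q\le Q$ and $|\beta_j|\le Q$, and that $|c|\le A$. By \cite[Theorem 7.2]{Vau},
\[
f(c\bfalp;X)=Xq^{-1}S(q,c\bfa)I(c\bfbet/A)+O(Q^2).
\]
For $V\ge1$, let $\grS(V)$ and $\grJ(V)$ be the truncations of $\grS=\grS_\bfc(\bfh)$ and $\grJ=\grJ_{\bfc/A}(\bfn)$ to $q\le V$ and $\max|\beta_j|\le V$, respectively. Since $\grM$ has measure $O(Q^{2k+1}A^{-k}X^{-K})$, we deduce that
\begin{equation}\label{6.1}
R_\bfc(\grM)=A^{-k}X^{s-K}\bigl(\grS(Q)\grJ(Q)+O(X^{-1/2})\bigr).
\end{equation}

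It remains to complete the series and the integral. Write $\dbE$ for the mean over $\bfc\in\calC(A)$, and put
\[
\Omega(\bfc)=\prod_{i=1}^s|A/c_i|^{1/2}\quad\text{and}\quad B_q(\bfc)=\sum_{\substack{1\le\bfa\le q\\(q,\bfa)=1}}\prod_{i=1}^s|q^{-1}S(q,c_i\bfa)|.
\]

\begin{lemma}\label{l61}
For each $\bfc\in\calC(A)$, both $\grS$ and $\grJ$ converge absolutely. Uniformly in $A\ge1$, $V\ge1$ and $\bfh$, one has
\[
\dbE\,\Omega(\bfc)\sum_{q>V}B_q(\bfc)\ll V^{-1/(k+1)}\quad\text{and}\quad\dbE\,|\grS\grJ-\grS(V)\grJ(V)|\ll V^{-1/(k+1)}.
\]
\end{lemma}

\begin{proof}
Put $t=s-1$, so that $t>K+2$ and $t\ge2k$, and write
\[
T(q)=\sum_{\substack{1\le\bfa\le q\\(q,\bfa)=1}}|q^{-1}S(q,\bfa)|^t.
\]
By theorems of Hua and of Arkhipov, Chubarikov and Karatsuba (see \cite{ACK}), the series $\sum_qT(q)$ converges for $t>K+2$, and the integral $\int_{\dbR^k}|I(\bfbet)|^t\d\bfbet$ converges for $t>K+1$. We also use the bounds $I(\bfbet)\ll(1+|\bfbet|)^{-1/k}$ and, when $(q,\bfa)=1$, $S(q,\bfa)\ll q^{1-1/k+\eps}$ (see \cite[Theorems 7.3 and 7.1]{Vau}).

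We estimate the last factor in $\grJ$ pointwise and apply H\"older's inequality to the other $t$. A change of variables then shows that the integral converges absolutely, with
\begin{equation}\label{6.2}
\grJ\ll\Omega(\bfc)\quad\text{and}\quad\grJ-\grJ(V)\ll\Omega(\bfc)V^{-1/k}.
\end{equation}
Next put $d_i=(q,c_i)$. On cancelling the common factor $d_i$, we see that the sum of $|q^{-1}S(q,c_i\bfa)|^t$ over $\bfa$ with $(q,\bfa)=1$ is at most $d_i^kT(q/d_i)$. The same procedure therefore gives
\begin{equation}\label{6.3}
B_q(\bfc)\ll q^{\eps-1/k}d_s^{1/k}\prod_{i=1}^t\bigl(d_i^kT(q/d_i)\bigr)^{1/t}.
\end{equation}
The sum of $|A/c|^{1/2}$ over the multiples $c$ of $d$ with $0<|c|\le A$ is $O(A/d)$. By the divisor estimate, it follows that
\[
\dbE\,\Omega(\bfc)B_q(\bfc)\ll q^{\eps-1/k}\Bigl(\sum_{d|q}d^{k/t-1}T(q/d)^{1/t}\Bigr)^t\ll q^{2\eps-1/k}\sum_{d|q}d^{k-t}T(q/d).
\]
Since $t-k\ge2$, the last sum over $d$ is summable over $q$. This proves the absolute convergence of $\grS$ and the first estimate of the lemma. The second follows on recalling (\ref{6.2}).
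\end{proof}

On combining (\ref{5.1}) and (\ref{6.1}) with the case $V=Q$ of Lemma \ref{l61}, we complete the proof of Theorem \ref{t2}.

\section{The Hasse principle and the least solution}
We now suppose that $\bfh=\mathbf 0$ and $s\ge K+2k+5$. For each place $v$ of $\dbQ$, let $\mathcal B_v$ be $[-1,1]$ when $v=\infty$, and $\dbZ_p$ when $v=p$. When $\bfu\in\mathcal B_v^s$ has no zero coordinate, put $\sigma_\infty(\bfu)=\grJ_\bfu(\mathbf 0)$, and let $\sigma_p(\bfu)$ be the part of $\grS_\bfu(\mathbf 0)$ in which $q$ is a power of $p$. The usual multiplicative property gives $\grS_\bfc(\mathbf 0)=\prod_p\sigma_p(\bfc)$.

The arguments giving (\ref{6.2}) and (\ref{6.3}) show that $\sigma_v(\bfu)$ converges absolutely and locally uniformly, and so is continuous in $\bfu$. By Fourier inversion, the image of the standard measure on $\mathcal B_v^s$ under the map
\[
\bfx\mapsto\Bigl(\sum_iu_ix_i,\ldots,\sum_iu_ix_i^k\Bigr)
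\]
has a continuous density, whose value at the origin is $\sigma_v(\bfu)$. Hence $\sigma_v(\bfu)\ge0$. By homogeneity and the implicit function theorem, moreover, one has $\sigma_v(\bfu)>0$ whenever this map has a non-singular zero in $\dbQ_v^s$.

Let $\mathcal N_v$ be the set of $\bfu\in\mathcal B_v^s$ for which some non-empty subset of the coordinates has sum zero. This set is closed and has measure zero. If $\bfu\notin\mathcal N_v$, then the coordinates of any non-zero solution $\bfx$ take more than $k$ distinct non-zero values, as one sees by collecting equal coordinates and considering a Vandermonde determinant. Every non-zero solution is then non-singular.

\begin{lemma}\label{l71}
For each $\omega>0$ there is a number $\gamma>0$ such that, when $A$ is large, the proportion of $\bfc\in\calC(A)$ that are locally soluble and satisfy $\grS\grJ<\gamma$ is at most $3\omega$.
\end{lemma}

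\begin{proof}
By Lemma \ref{l61}, we have
\[
\dbE\,\Bigl|\prod_{p>V}\sigma_p(\bfc)-1\Bigr|\le\dbE\sum_{q>V}B_q(\bfc)\ll V^{-1/(k+1)}.
\]
Thus we may fix $V$ so that this product is at least $1/2$ for all but a proportion $\omega$ of the vectors $\bfc$.

For $0<\eta<1$, let $\mathcal E_v(\eta)$ consist of $\mathcal N_v$, together with those $\bfu\in\mathcal B_v^s\setminus\mathcal N_v$ that admit a non-zero solution over $\dbQ_v$ and satisfy $\sigma_v(\bfu)\le\eta$. This set is closed, because $\sigma_v$ is continuous and projective space is compact. As $\eta\to0$ it decreases to $\mathcal N_v$. Hence we may fix $\eta$ so that the normalised measures of the sets $\mathcal E_v(\eta)$, for $v=\infty$ and $v\le V$, have sum less than $\omega$. The vectors $\bfc$ become equidistributed in $\dbZ_p^s$, and the vectors $\bfc/A$ in $[-1,1]^s$. For large $A$, therefore, at most a proportion $2\omega$ of them fall in one of these closed sets. The lemma follows with $\gamma=\frac12\eta^{V+1}$.
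\end{proof}

\begin{proof}[The proof of Theorem \ref{t1}]
Take $\theta=(s-K-5)/k$ and $X=A^{1/\theta}$. Then $\theta\ge2$ and $s=s_0(\theta)+5$, and Theorem \ref{t2} shows that
\[
R_\bfc(X;\mathbf 0)=\bigl(\grS\grJ+O(X^{-\delta/2})\bigr)X^5
\]
for all but $o(A^s)$ of the vectors $\bfc\in\calC(A)$. By Lemma \ref{l71}, all but $o(A^s)$ of the locally soluble ones satisfy $R_\bfc(X;\mathbf 0)>1$. This proves the first assertion of the theorem, and the upper bound for $H(\bfc)$.

We next show that $\grS\grJ\gg1$ for a positive proportion of $\bfc$. By the formula just displayed, almost all of these vectors admit non-zero integral solutions, and so are locally soluble. Let $m$ be the mean of $\sigma_\infty$ over $[-1,1]^s$, which is finite by (\ref{6.2}). Any $\bfx$ with distinct non-zero coordinates is a non-singular solution for some $\bfu$ having no zero coordinate, and so $m>0$. Fix a large number $V$. The truncation $\grS(V)$ is periodic in $\bfc$, and as $A\to\infty$ its mean tends to
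\[
\sum_{q\le V}\sum_{\substack{1\le\bfa\le q\\(q,\bfa)=1}}q^{-s}\bigl|\{r\bmod q:q\mid a_1r+\ldots+a_kr^k\}\bigr|^s\ge1.
\]
The truncation $\grJ(V)$ is continuous in $\bfc/A$, with mean exceeding $3m/4$ when $V$ is large. By equidistribution, we have $\dbE\,\grS(V)\grJ(V)\ge3m/4$ for large $A$. Let $C_V$ be an upper bound for $|\grS(V)\grJ(V)|$. Then, provided that $V$ is large enough, Lemma \ref{l61} gives $\dbE\min\{\grS\grJ,C_V\}\ge m/2$. Hence $\grS\grJ\ge m/4$ for a proportion at least $m/(4C_V)$ of the vectors $\bfc$.

It remains to prove the lower bound for $H(\bfc)$. We now put $X=A^{k/(s-K)-\eps}$ and $A_0=X^2$, so that $A_0\le A$. Define $W$ as in \S4 with $\theta=2$, so that $A_0$ takes the place of $A$. On restoring the term $c=0$ in $W$, we find from Lemma \ref{l42} and the trivial bound for $W$ that, for each $\eta>0$,
\[
\sum_{|c_1|,\ldots,|c_s|\le A_0}R_\bfc(X;\mathbf 0)^2\ll\iint|W|^s+X^{2s}\ll A_0^{s-2k}X^{2s-2K+2\eta}.
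\]
Let $\Lambda(\bfx)$ be the lattice of vectors $\bfc\in\dbZ^s$ for which $\bfx$ is a solution. Cauchy's inequality now gives
\[
\sum_{|x_1|,\ldots,|x_s|\le X}\bigl|\Lambda(\bfx)\cap[-A_0,A_0]^s\bigr|\ll A_0^{s-k}X^{s-K+\eta}.
\]
Only $O(A^{s-1})$ vectors $\bfc\in\calC(A)$ have a vanishing subset sum. For any other $\bfc$, each non-zero solution $\bfx$ has more than $k$ distinct non-zero coordinates, so that $\Lambda(\bfx)$ has rank $s-k$. The part of its span lying in $[-A,A]^s$ is covered by $O((A/A_0)^{s-k})$ cubes of side $A_0$. On taking differences of lattice points within each cube, we see that
\[
\bigl|\Lambda(\bfx)\cap[-A,A]^s\bigr|\ll(A/A_0)^{s-k}\bigl|\Lambda(\bfx)\cap[-A_0,A_0]^s\bigr|.
\]
The number of $\bfc\in\calC(A)$ with $H(\bfc)\le X$ is therefore $O(A^{s-1}+A^{s-k}X^{s-K+\eta})$, and this is $o(A^s)$ when $\eta$ is small in terms of $\eps$. This completes the proof of the theorem.
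\end{proof}

\begin{thebibliography}{99}
\bibitem{ACK} G. I. Arkhipov, V. N. Chubarikov and A. A. Karatsuba, \emph{Trigonometric sums in number theory and analysis}, de Gruyter, Berlin, 2004.
\bibitem{Bak} R. C. Baker, \emph{Diophantine inequalities}, Oxford University Press, 1986.
\bibitem{BDG} J. Bourgain, C. Demeter and L. Guth, \emph{Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three}, Ann. of Math. (2) \textbf{184} (2016), 633--682.
\bibitem{BH} J. Brandes and K. Hughes, \emph{On the inhomogeneous Vinogradov system}, arXiv:2110.02366.
\bibitem{BLS} T. Browning, P. Le Boudec and W. Sawin, \emph{The Hasse principle for random Fano hypersurfaces}, Ann. of Math. (2) \textbf{197} (2023), 1115--1203.
\bibitem{BD} J. Br\"udern and R. Dietmann, \emph{Random Diophantine equations, I}, Adv. Math. \textbf{256} (2014), 18--45.
\bibitem{DFGGL} Y. Deng, C. Fan, S. Guo, Z. Guo and Y. Luo, \emph{Sharp Strichartz estimates on the one-dimensional torus}, arXiv:2609.18670.
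\bibitem{GGW} S. Gan, S. Guo and H. Wang, \emph{A restricted projection problem for fractal sets in $\dbR^n$}, Camb. J. Math. \textbf{12} (2024).
\bibitem{GT} B. Green and T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. (2) \textbf{175} (2012), 465--540.
\bibitem{GIOW} L. Guth, A. Iosevich, Y. Ou and H. Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. \textbf{219} (2020), 779--830.
\bibitem{GSW} L. Guth, N. Solomon and H. Wang, \emph{Incidence estimates for well spaced tubes}, Geom. Funct. Anal. \textbf{29} (2019), 1844--1863.
\bibitem{OY} C. Oh and K. Yeon, \emph{An extended Vinogradov's mean value theorem}, arXiv:2506.01751.
\bibitem{PV} B. Poonen and J. F. Voloch, \emph{Random Diophantine equations}, in: Arithmetic of higher-dimensional algebraic varieties, Progr. Math. \textbf{226}, Birkh\"auser, 2004, 175--184.
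\bibitem{Vau} R. C. Vaughan, \emph{The Hardy-Littlewood method}, 2nd edition, Cambridge University Press, 1997.
\bibitem{Woo16} T. D. Wooley, \emph{The cubic case of the main conjecture in Vinogradov's mean value theorem}, Adv. Math. \textbf{294} (2016), 532--561.
\bibitem{Woo19} T. D. Wooley, \emph{Nested efficient congruencing and relatives of Vinogradov's mean value theorem}, Proc. London Math. Soc. (3) \textbf{118} (2019), 942--1016.
\bibitem{WooHK} T. D. Wooley, \emph{Subconvexity and the Hilbert-Kamke problem}, preprint, 2022.
\bibitem{WooCub} T. D. Wooley, \emph{Subconvexity in the inhomogeneous cubic Vinogradov system}, J. London Math. Soc. (2) \textbf{107} (2023), 798--817.
\bibitem{WooInh} T. D. Wooley, \emph{Subconvexity in inhomogeneous Vinogradov systems}, Q. J. Math. \textbf{74} (2023), 389--418; arXiv:2202.14003.
\bibitem{Woo26a} T. D. Wooley, \emph{The main conjecture for a Vinogradov subsystem}, arXiv:2610.05515.
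\bibitem{Woo26b} T. D. Wooley, \emph{Sharp mean value estimates in the absence of translation-dilation invariance}, arXiv:2610.05525.
\end{thebibliography}

\end{document}
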